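\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Jbar}{\overline{\mathcal{J}}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\cat}[1]{\mathsf{#1}}

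\title{Cusp forms and point counts of the universal Picard stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for $g\geq 1$, the rational cohomology of the universal Picard stack $\Pic^d_{g,n}\to\M_{g,n}$ is of Tate type if and only if $2g+n\leq 11$. In this range its number of $\FF_q$-points is a polynomial in $q$, and we show that the count is polynomial for only finitely many pairs $(g,n)$. In particular, the sum of the class numbers of all genus-$g$ curves over $\FF_q$ is a polynomial for $2\le g\leq 5$, and it fails to be one for $g=6,7,8$ and for all large $g$. The non-Tate classes are detected by a product formula for the contributions of the cusp forms of weights $12$ and $16$ to the $\bbS_n$-equivariant Euler characteristic, valid for all $g$ and $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $g\geq 1$ and $n\geq 0$, with $(g,n)\neq(1,0)$, and let
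\[\Pic^d_{g,n}\to\M_{g,n}\]
be the universal Picard stack, whose fiber over a pointed curve is its variety of degree-$d$ line bundles. Its rational cohomology is independent of $d$ (Lemma \ref{lem:degree}), so we usually write $\Pic_{g,n}$. Its number of points over a finite field is the sum of class numbers
\[\#\Pic_{g,n}(\FF_q)=\sum_{(C,x_1,\dots,x_n)\in\M_{g,n}(\FF_q)}\frac{\#\mathrm{Jac}(C)(\FF_q)}{\#\Aut(C,x_1,\dots,x_n)}.\]
We say that $\Pic_{g,n}$ has \emph{polynomial point count} if this number is a polynomial in $q$. A mixed Hodge structure is of \emph{Tate type} if all of its Hodge types have the form $(p,p)$.

Kannan \cite{Kannan} found closed formulas for the weight-zero and topological Euler characteristics of $\Pic_{g,n}$. Neither invariant can tell whether the cohomology is of Tate type, or whether the point count is polynomial. For $\M_{g,n}$ with $g\ge1$, both properties hold exactly when $3g+2n\leq 24$, by work of Canning--Larson--Payne--Willwacher \cite{CLPW} and Payne--Willwacher \cite{PWcount}. Our first theorem settles the cohomological question for $\Pic_{g,n}$, where the boundary is a different line.

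\begin{mainthm}\label{thm:tate}
The rational cohomology of $\Pic_{g,n}$ is of Tate type if and only if $2g+n\leq 11$. In this range $\Pic_{g,n}$ has polynomial point count, and every fine compactified universal Jacobian $\Jbar_{g,n}$ in the sense of \cite{KP,Melo} has cohomology of Tate type, concentrated in even degrees.
\end{mainthm}

Non-Tate classes can cancel in a point count, so Theorem \ref{thm:tate} does not by itself rule out polynomiality. Our second theorem controls this cancellation, uniformly in $g$ and $n$.

\begin{mainthm}\label{thm:finite}
There are only finitely many pairs $(g,n)$ with $g\geq1$ for which $\Pic_{g,n}$ has polynomial point count. Among the pairs with $3g+2n\leq 24$, the count is polynomial if and only if $2g+n\leq 11$.
\end{mainthm}

Thus there are exactly eighteen pairs, listed in Table \ref{table}, for which $\M_{g,n}$ has polynomial point count and $\Pic_{g,n}$ does not. Without marked points we obtain the following.

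\begin{maincor}\label{cor:class}
The sum of $\#\mathrm{Jac}(C)(\FF_q)/\#\Aut(C)$ over all curves $C$ of genus $g$ over $\FF_q$ is a polynomial in $q$ for $2\leq g\leq 5$. It is not a polynomial for $g=6,7,8$, nor for any sufficiently large $g$.
\end{maincor}

The negative statements come from an exact formula. Let $\hat\Lambda=\QQ[\![p_1,p_2,\dots]\!]$ be the completed ring of symmetric functions, and put $P_j=1+p_j$. For a Deligne--Mumford stack $X$ with an action of $\bbS_n$, set
\[\chi^{\bbS_n}_{k,0}(X)=\sum_i(-1)^i\ch_n\left(\big(\gr^W_kH^i_c(X,\mathbb{C})\big)^{k,0}\right)\in\hat\Lambda,\]
where $\ch_n$ is the Frobenius characteristic. We write $\chi_{k,0}(X)\in\Z$ for the underlying virtual dimension. Define
\[\cat{J}^{k,0}_g=\sum_n\chi_{k,0}^{\bbS_n}(\Pic_{g,n})\quad\mbox{and}\quad\cat{Z}^{k,0}_g=\sum_n\chi_{k,0}^{\bbS_n}(\M_{g,n}),\]
summing over $n$ with $2g-2+n>0$. For $k=11$ and $k=15$, these series record the contribution of the level-one cusp form of weight $k+1$. Finally, put
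\[\nu_\ell(w)=\frac1\ell\sum_{d\mid\ell}\mu(\ell/d)\,w^d\quad\mbox{and}\quad y_\ell=\sum_{d\mid\ell}\mu(\ell/d)\,\frac{\ell}{d}\,P_d\,\hbar^{\ell-d}.\]

\begin{mainthm}\label{thm:formula}
For $k\in\{11,15\}$, we have
\[\sum_{g\geq1}\cat{J}_g^{k,0}\,\hbar^{g-1}=-[w^{k-1}]\,F,\qquad\mbox{where}\quad F=\frac{1-\hbar}{1-w\hbar}\,P_1\prod_{\ell\geq1}y_\ell^{-\nu_\ell(w)}\]
and $[w^{j}]$ denotes the coefficient of $w^j$.
\end{mainthm}

\subsection{Remarks on the results}
The threshold $2g+n=12$ has a simple heuristic explanation. An elliptic curve with $g-1$ pairs of points glued together and $n$ markings carries $2g-2+n$ special points. Its Jacobian supplies one more, and the cusp form of weight $12$ needs eleven. In Theorem \ref{thm:formula}, this appears as the fact that the coefficient of $\hbar^{g-1}p_1^n$ in $F$ has degree $2g-2+n$ in $w$.

We expect that $\Pic_{g,n}$ has polynomial point count if and only if $2g+n\leq 11$, but we do not prove this. Theorem \ref{thm:finite} leaves open a finite set of pairs with $3g+2n\geq25$, and our argument gives no explicit bound for that set. The difficulty is that the Euler characteristics are small. For instance, Step 2 in the proof of Proposition \ref{prop:nonvanishing} gives
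\[\chi_{11,0}(\Pic_g)\sim-\frac{2^{g-12}(\log g)^9}{9!\,g},\]
whereas the weight-$11$ Euler characteristic of $\M_g$ grows super-exponentially \cite{CLPW}. There are no undecided cases in Theorem \ref{thm:tate}.

\subsection{Techniques}
To prove that the cohomology is of Tate type, we induct over the boundary strata of a compactified Jacobian. The inequality $2g+n\le 11$ passes to every vertex of a stable graph, so only the pure part of the cohomology needs attention. That part is controlled by the results of Canning--Larson \cite{CL} on $\M_{g,n+g}$.

For Theorem \ref{thm:formula}, we compute $\cat{Z}_g^{k,0}$ from a first-order recursion and then apply the transform $\calT$ of \cite{Kannan}. Only the leading term of the answer survives.

For Theorem \ref{thm:finite}, we write the coefficients of $F$ as beta integrals. Two singularities compete: one comes from $y_2$ and the other from $y_6$. Their contributions can have equal size when $n/g$ is slightly larger than $1$. We show that they cannot cancel for $k=11$ and $k=15$ simultaneously.

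\subsection{Related work}
Detecting non-polynomial point counts through odd-weight and off-diagonal Euler characteristics is the strategy of \cite{CLPW,PWcount}. Generating functions for $\cat{Z}_g^{11,0}$ and $\cat{Z}_g^{15,0}$ are due to Payne--Willwacher \cite{PW11} and Canning--Larson--Payne--Willwacher \cite{CLPW2}. We rederive them in \S\ref{sec:transforms} in the form that we need. The expansion in \S\ref{subsec:threshold} is modeled on the grading by excess in \cite{PW11}.

The passage from $\M_{g,n}$ to $\Pic_{g,n}$ through symmetric powers is due to Kannan--Song \cite{KS} and Kannan \cite{Kannan}. In genus at most two, the cohomology of $\Pic_{g,n}$ can also be approached through the known cohomology of local systems; see \cite{Petersen}. Recent work on the cohomology of compactified universal Jacobians includes \cite{PPSW,Fava}.

\section{Symmetric functions and graph sums}\label{sec:transforms}

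For a stack $X$ with an $\bbS_n$-action, put
\[e(X)=\sum_k\chi_{k,0}^{\bbS_n}(X)\,u^k.\]
This is the equivariant Hodge--Deligne polynomial with one of its two variables set to zero. It is additive and multiplicative, and $e(\mathbb{P}^r)=1$. We write $\circ$ for plethysm and $h_n$ for the complete symmetric functions. Plethysm with $p_\ell$ raises each auxiliary variable $u,x,\hbar$ to the power $\ell$.

\subsection{From curves to line bundles}

\begin{lem}\label{lem:degree}
The mixed Hodge structure $H_c^\star(\Pic^d_{g,n},\QQ)$ and the corresponding $\ell$-adic Galois representation are independent of $d$. They contain the compactly supported cohomology of $\M_{g,n}$ as a summand.
\end{lem}

\begin{proof}
If $n\geq1$, twisting by a marked point identifies $\Pic^d_{g,n}$ with $\Pic^0_{g,n}$. If $n=0$, the map $L\mapsto L^{2g-2}\otimes\omega^{-d}$ is a translate of an isogeny on each fiber. It therefore induces isomorphisms of the rational higher direct images on $\M_g$, and hence of compactly supported cohomology. The zero section gives the summand.
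\end{proof}

Following \cite{Kannan}, let $\calT:\hat\Lambda\to\hat\Lambda[\![x]\!]$ be the continuous algebra homomorphism with
\[\calT(P_j)=P_j/(1-x^j).\]
The next lemma is the version of \cite[Theorem 1]{Kannan} for Hodge type $(k,0)$.

\begin{lem}\label{lem:T}
The series $(1-x)\calT(\cat{Z}_g^{k,0})$ is a polynomial in $x$, and its value at $x=1$ is $\cat{J}_g^{k,0}$. When $g=1$, the part of degree zero in the $p_j$ is to be discarded.
\end{lem}

\begin{proof}
Let $\calS^m_{g,n}$ be the $m$th relative symmetric power of the universal curve over $\M_{g,n}$, and stratify it by the multiplicities of the divisor. A stratum parameterizes distinct points on a curve. Each point is either a marking with a multiplicity $\geq0$, or an unordered point with a multiplicity $\geq1$. Therefore
\[\sum_{m,n}\chi_{k,0}^{\bbS_n}(\calS_{g,n}^m)\,x^m=\cat{Z}_g^{k,0}\circ\frac{p_1+x}{1-x}=\calT(\cat{Z}_g^{k,0}).\]
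For $m\geq2g-1$, the Abel--Jacobi map $\calS^m_{g,n}\to\Pic^m_{g,n}$ is a smooth fibration in projective spaces. So $e(\calS^m_{g,n})=e(\Pic_{g,n})$ for all such $m$, and the lemma follows.
\end{proof}

\subsection{The Getzler--Kapranov formula}
Give $\hbar$ weight $2$ and $p_n$ weight $n$. We work with series in $\hbar^{\pm1}$ and the $p_n$ which have finitely many terms in each weight and none in negative weight. For a series $f$ of positive weight, let
\[\Exp(f)=\exp\Big(\sum_{\ell\geq1}\frac{p_\ell\circ f}{\ell}\Big).\]
This has constant term $1$, unlike the convention of \cite{Kannan}. Write $\partial_n=\partial/\partial p_n$, and set
\[\cat{a}=\sum_{g,n}\hbar^{g-1}e(\M_{g,n}),\qquad\cat{b}=\sum_{g,n}\hbar^{g-1}e(\Mbar_{g,n}),\qquad\Delta=\sum_{n\geq1}\hbar^n\Big(\frac n2\partial_n^2+\partial_{2n}\Big).\]
The first two sums run over all stable $(g,n)$, including $g=0$. By \cite[Theorem 8.13]{GK}, the stratification of $\Mbar_{g,n}$ by dual graphs gives
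\begin{equation}\label{eqn:GK}
\Exp(\cat{a})=e^{-\Delta}\Exp(\cat{b}).
\end{equation}

Let $\cat{a}_k$ and $\cat{b}_k$ be the coefficients of $u^k$ in $\cat{a}$ and $\cat{b}$, and put
\[\eta_\ell=p_\ell\circ\sum_{n\geq0}h_n=\exp\Big(\sum_{j\geq1}\frac{p_{\ell j}}{j}\Big).\]
Each $\Mbar_{g,n}$ is connected, so
\begin{equation}\label{eqn:b0}
\cat{b}_0=\frac{\eta_1}{\hbar(1-\hbar)}-\frac{1+h_1+h_2}{\hbar}-1.
\end{equation}
For a series $f$, we define
\[\langle f\rangle=\frac{e^{-\Delta}\big(f\Exp(\cat{b}_0)\big)}{e^{-\Delta}\Exp(\cat{b}_0)}.\]
For a sequence $a=(a_1,a_2,\dots)$ of elements of a $\QQ$-algebra, let $f_a=\prod_\ell\eta_\ell^{a_\ell}$.

We use the following facts about holomorphic forms \cite{BFP,CLP11,CLPW2}.
\begin{enumerate}
\item $H^{j,0}(\Mbar_{g,n})=0$ for $1\leq j\leq 7$ and all $(g,n)$.
\item For $k\in\{11,15\}$, we have $H^{k,0}(\Mbar_{g,n})=0$ unless $g=1$. Moreover $H^{k,0}(\Mbar_{1,n})$ is the $(k-1)$st exterior power of the $(n-1)$-dimensional standard representation of $\bbS_n$.
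\end{enumerate}

\begin{lem}\label{lem:Z}
Let $a_1=1-w$, and let $a_\ell=-\nu_\ell(w)$ for $\ell\geq2$. For $k\in\{11,15\}$, we have
\[\sum_g\cat{Z}_g^{k,0}\,\hbar^{g-1}=-[w^{k-1}]\,\frac{\langle f_a\rangle-1}{1-w}.\]
\end{lem}

\begin{proof}
By (1), we have $\cat{b}_j=0$ for $1\le j\leq7$. Then \eqref{eqn:GK} gives $\cat{a}_j=0$ for the same $j$. Any way of writing $k$ as a sum of at least two positive integers has a summand $\leq7$. So the coefficient of $u^k$ in \eqref{eqn:GK} reads
\[\cat{a}_k\Exp(\cat{a}_0)=e^{-\Delta}\big(\cat{b}_k\Exp(\cat{b}_0)\big),\]
that is, $\cat{a}_k=\langle\cat{b}_k\rangle$.

By M\"obius inversion,
\[f_a=\exp\Big(\sum_{d\geq1}\frac{(1-w^d)p_d}{d}\Big)=\sum_{n,j\geq0}(-w)^j\ch_n\Big({\bigwedge}^{j}\QQ^n\Big).\]
For $n\geq1$, removing the trivial summand of $\QQ^n$ divides the $n$th term by $1-w$. Since $k$ is odd, (2) now gives $\cat{b}_k=-[w^{k-1}]\,(f_a-1)/(1-w)$.
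\end{proof}

\subsection{A recursion}
Put
\[z_\ell=\sum_{d\mid\ell}\mu(\ell/d)P_d\,\hbar^{\ell-d}.\]
Let $S_j$ be the polynomial with $S_j(m)=\sum_{i=0}^{m-1}i^j$ for all integers $m\geq0$.

\begin{prop}\label{prop:bracket}
For every sequence $a$,
\[\langle f_a\rangle=\prod_{\ell\geq1}(1-\hbar^\ell)^{a_\ell}\,z_\ell^{a_\ell}\,\exp\Big(-\sum_{j\geq1}\frac{S_j(a_\ell)}{j}\Big(\frac{\ell\hbar^\ell}{z_\ell}\Big)^j\Big).\]
\end{prop}

\begin{proof}
Let $\epsilon_n$ be $\hbar^{n/2}$ for even $n$, and $0$ for odd $n$. The commutator $[\Delta,p_n]=n\hbar^n\partial_n+\epsilon_n$ commutes with $\Delta$, so
\[p_n\,e^{-\Delta}=e^{-\Delta}\,(p_n+n\hbar^n\partial_n+\epsilon_n).\]
Also, $n\partial_n\eta_\ell$ equals $\ell\eta_\ell$ if $\ell\mid n$, and vanishes otherwise. From \eqref{eqn:b0} we get
\[n\hbar^n\partial_n\log\Exp(\cat{b}_0)=\sum_{\ell\mid n}\frac{\hbar^{n-\ell}\eta_\ell}{1-\hbar^\ell}-1-p_n-\epsilon_n.\]
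Applying the operator identity to $f_a\Exp(\cat{b}_0)$ yields
\[P_n\hbar^{-n}\langle f_a\rangle=\sum_{\ell\mid n}\left(\frac{\langle\eta_\ell f_a\rangle}{\hbar^\ell(1-\hbar^\ell)}+\ell a_\ell\langle f_a\rangle\right).\]
M\"obius inversion turns this into
\[\langle\eta_\ell f_a\rangle=(1-\hbar^\ell)(z_\ell-\ell a_\ell\hbar^\ell)\langle f_a\rangle.\]
Since $\langle1\rangle=1$, the proposition follows by induction for finitely supported sequences of nonnegative integers. In each weight, both sides are polynomials in finitely many $a_\ell$. They therefore agree for every $a$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{The product formula}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Take $a$ as in Lemma \ref{lem:Z}. The cyclotomic identity $\prod_\ell(1-x^\ell)^{\nu_\ell(w)}=1-wx$ gives
\begin{equation}\label{eqn:cyclotomic}
\prod_\ell(1-x^\ell)^{a_\ell}=\frac{1-x}{1-wx}.
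\end{equation}
So Proposition \ref{prop:bracket} takes the form
\[\langle f_a\rangle=\frac{1-\hbar}{1-w\hbar}\cdot\prod_\ell P_\ell^{a_\ell}\cdot R,\qquad R=\prod_\ell\Big(\frac{z_\ell}{P_\ell}\Big)^{a_\ell}\exp\Big(-\sum_{j}\frac{S_j(a_\ell)}{j}\Big(\frac{\ell\hbar^\ell}{z_\ell}\Big)^j\Big).\]

Each coefficient of a power of $\hbar$ in $R$ is a polynomial in $w$, the ratios $P_d/P_\ell$ with $d\mid\ell$, and the inverses $1/P_\ell$. We have
\[\calT\Big(\frac{P_d}{P_\ell}\Big)=\frac{1-x^\ell}{1-x^d}\cdot\frac{P_d}{P_\ell}\quad\mbox{and}\quad\calT\Big(\frac1{P_\ell}\Big)=\frac{1-x^\ell}{P_\ell}.\]
These are polynomials in $x$, with values $(\ell/d)P_d/P_\ell$ and $0$ at $x=1$. Hence $\calT(R)|_{x=1}=\prod_\ell(y_\ell/P_\ell)^{a_\ell}$.

By \eqref{eqn:cyclotomic}, the map $\calT$ multiplies $\prod_\ell P_\ell^{a_\ell}$ by $(1-wx)/(1-x)$. Altogether,
\[(1-x)\,\calT\big(\langle f_a\rangle-1\big)\Big|_{x=1}=(1-w)F.\]
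The theorem now follows from Lemmas \ref{lem:T} and \ref{lem:Z}. The term of $F$ which would correspond to $(g,n)=(1,0)$ is the constant $1$, so it does not contribute.
\end{proof}

From now on we specialize to $P_1=P:=1+t$ and $P_j=1$ for $j\geq2$, and we write $N=g-1$. Then
\begin{equation}\label{eqn:numerical}
\chi_{k,0}(\Pic_{g,n})=-n!\,[w^{k-1}]\,C_{N,n}(w),\qquad C_{N,n}(w):=[\hbar^Nt^n]\,F.
\end{equation}
The first few factors of $F$ are built from
\begin{gather*}
y_1=P,\qquad y_2=1-2\hbar P,\qquad y_3=1-3\hbar^2P,\qquad y_4=1-2\hbar^2,\\
y_5=1-5\hbar^4P,\qquad y_6=1-2\hbar^3-3\hbar^4+6\hbar^5P.
\end{gather*}

\subsection{The Tate range}
In this subsection, call a cohomology group \emph{Tate} if it is of Tate type and the semisimplification of its $\ell$-adic realization is a sum of representations $\QQ_\ell(-i)$. This property passes to subquotients, extensions, duals and tensor products.

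We use two results from the literature. The first is due to Canning--Larson \cite{CL}, with Belorousski in genus one; see \cite{CLPste} for the passage from Chow rings to cohomology.
\begin{enumerate}
\item[(A)] If $1\leq g\leq5$ and $g+m\leq11$, then $\bigoplus_kW_kH^k(\M_{g,m},\QQ)$ is spanned by tautological classes.
\end{enumerate}
By Poincar\'e duality, $\gr^W_kH^k_c(\M_{g,m},\QQ)$ is then Tate for all $k$. The second result is the construction of fine compactified universal Jacobians \cite{KP,Melo}.
\begin{enumerate}
\item[(B)] For some $d$, there is a smooth proper Deligne--Mumford stack $\Jbar_{g,n}\to\Mbar_{g,n}$ whose restriction to $\M_{g,n}$ is $\Pic^d_{g,n}$. It parameterizes simple rank-one torsion-free sheaves subject to a stability condition. This condition depends only on the dual graph, the nodes where the sheaf is not locally free, and the multidegree.
\end{enumerate}

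\begin{prop}\label{prop:tate}
If $2g+n\leq11$, then $H^\star_c(\Pic_{g,n},\QQ)$ is Tate. So is $H^\star(\Jbar_{g,n},\QQ)$, for every $\Jbar_{g,n}$ as in \textup{(B)}.
\end{prop}

\begin{proof}
We induct on $3g+n$. We allow $g=0$, where $\Pic_{0,n}=\M_{0,n}$ is a hyperplane complement and the statement is well known. Suppose that $g\geq1$, and let $\partial\Jbar=\Jbar_{g,n}\smallsetminus\Pic^d_{g,n}$.

First we show that $H^\star(\partial\Jbar)$ is Tate. Let $\Gamma$ be a stable graph with at least one edge. Pull $\Jbar_{g,n}$ back to the finite \'etale cover $\prod_v\M_{g_v,n_v}$ of the corresponding stratum. Fix the set $E$ of nodes where the sheaf is not locally free, and fix its multidegree. The graph $\Gamma\smallsetminus E$ is connected, since the sheaves are simple. The resulting locally closed piece is a torsor over $\prod_v\Pic^{d_v}_{g_v,n_v}$ under the split torus $H^1(\Gamma\smallsetminus E,\mathbb{G}_m)$.

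Every vertex satisfies $3g_v+n_v<3g+n$. It also satisfies $2g_v+n_v\leq2g+n$, because the positive numbers $2g_v-2+n_v$ sum to $2g-2+n$. By induction and the Leray spectral sequence, each piece has Tate compactly supported cohomology. The same follows for $\partial\Jbar$.

Next we show that $\gr^W_kH^k_c(\Pic_{g,n})$ is Tate. Let $\calC^g_{g,n}$ be the $g$th fibered power of the universal curve over $\M_{g,n}$. The Abel--Jacobi map $\calC^g_{g,n}\to\Pic^g_{g,n}$ is proper, surjective and generically finite, and both stacks are smooth. Thus $H^k_c(\Pic_{g,n})$ injects into $H^k_c(\calC^g_{g,n})$.

The stack $\calC^g_{g,n}$ is stratified by copies of $\M_{g,m}$ with $n\leq m\leq n+g$. So $\gr_k^WH^k_c(\calC^g_{g,n})$ is an iterated extension of subquotients of the groups $\gr^W_kH^k_c(\M_{g,m})$. These are Tate by (A), because $g+m\leq2g+n\leq11$.

Finally, consider the exact sequence
\[H^{k-1}(\partial\Jbar)\to H^k_c(\Pic^d_{g,n})\to H^k(\Jbar_{g,n})\to H^k(\partial\Jbar).\]
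The third term is pure of weight $k$, so the image of the middle map is a quotient of $\gr^W_kH^k_c(\Pic^d_{g,n})$. Hence both middle terms are Tate.
\end{proof}

\subsection{The threshold}\label{subsec:threshold}

\begin{prop}\label{prop:table}
If $2g+n\geq12$ and $3g+2n\leq24$, then $\chi_{11,0}(\Pic_{g,n})$ is given by Table \ref{table}. In particular, it is nonzero.
\end{prop}

\begin{proof}
Substitute $\hbar=X\delta^2$, $t=-Y\delta$ and $w=1/\delta$. The monomial $\hbar^Nt^nw^{10}$ becomes $(-1)^nX^NY^n\delta^r$, where $r=2g+n-12$. In our range $r\leq4$, with equality only for $(g,n)=(8,0)$.

Expand $\log F$ in powers of $\delta$. In degree zero, $\ell=1$ contributes $Y$, and each even $\ell=2m$ contributes $X^m/m$. In degrees one through four, only the prefactor and the indices $\ell\in\{1,\dots,6,8,9,12\}$ contribute. The result is
\[F=\frac{e^Y}{1-X}\exp\big(B_1\delta+B_2\delta^2+B_3\delta^3+B_4\delta^4+\cdots\big),\]
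where
\begin{align*}
B_1&=X^2-(1+X)Y+\tfrac12Y^2,\\
B_2&=-X+X^2+\tfrac12X^4+(X-X^2)Y-\tfrac12Y^2+\tfrac13Y^3,\\
B_3&=-2X^2+X^4+\tfrac13X^6-2X^2Y-\tfrac13Y^3+\tfrac14Y^4,\\
B_4|_{Y=0}&=-\tfrac12X^2+X^3+\tfrac12X^4-X^5+\tfrac14X^8.
\end{align*}
Let $E_r$ be the coefficient of $\delta^r$ in $\exp(\sum_iB_i\delta^i)$. By \eqref{eqn:numerical}, the number $(-1)^{n+1}\chi_{11,0}(\Pic_{g,n})$ is obtained from $E_r$ in three steps: discard the powers $X^i$ with $i>N$, set $X=1$, and replace $Y^j$ by $n(n-1)\cdots(n-j+1)$.

We have $E_0=1$ and $E_1=B_1$, and
\[E_2|_{X=1}=1-2Y+2Y^2-\tfrac23Y^3+\tfrac18Y^4,\qquad E_3|_{X=1}=-4Y+2Y^2-\tfrac43Y^3+O(Y^4).\]
Also $E_4=0$ at $(X,Y)=(1,0)$. The term of $E_r$ of highest degree in $X$ is $X^{2r}$. It is discarded for $(g,n)=(2,9),(4,6),(6,3),(8,0)$, and nothing else is discarded in our range. This gives the table.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tate}]
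Suppose that $2g+n\geq12$. If $3g+2n\geq25$, then the cohomology of $\M_{g,n}$ is not of Tate type \cite{CLPW,PWcount}, and Lemma \ref{lem:degree} applies. Otherwise, Proposition \ref{prop:table} provides a class of type $(11,0)$.

Now suppose that $2g+n\leq11$. The cohomological statements follow from Proposition \ref{prop:tate}, Poincar\'e duality, and the purity of $H^\star(\Jbar_{g,n})$. In particular, the $\ell$-adic Euler characteristic of $\Pic_{g,n}$ in characteristic zero is $Q(\mathsf{L})$, for a polynomial $Q$ and $\mathsf{L}=\QQ_\ell(-1)$.

Fix $m\geq2g-1$. The Euler characteristic of $\calS^m_{g,n}$ is $Q(\mathsf{L})(1+\mathsf{L}+\dots+\mathsf{L}^{m-g})$. This stack is stratified by quotients of spaces $\M_{g,n'}$ by subgroups of $\bbS_{n'}$. Each $\M_{g,n'}$ is the complement of a relative normal crossings divisor in a smooth proper stack over $\Z$, so the Euler characteristic specializes to every characteristic other than $\ell$. By the trace formula,
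\[\#\Pic_{g,n}(\FF_q)\,(1+q+\dots+q^{m-g})=\#\calS^m_{g,n}(\FF_q)=Q(q)(1+q+\dots+q^{m-g}).\]
The polynomial $Q$ is independent of $\ell$, so $\#\Pic_{g,n}(\FF_q)=Q(q)$ for all $q$.
\end{proof}

\subsection{Finiteness}

\begin{prop}\label{prop:nonvanishing}
For all but finitely many pairs $(N,n)$, at least one of $[w^{10}]C_{N,n}$ and $[w^{14}]C_{N,n}$ is nonzero.
\end{prop}

We begin with some notation. Write $F=P^{1-w}H$, where
\[H=\frac{1-\hbar}{1-w\hbar}\prod_{\ell\geq2}y_\ell^{-\nu_\ell(w)}=\sum_{N\ge0}A_N(P)\,\hbar^N,\qquad A_N(P)=\sum_{a=0}^NA_{N,a}P^a.\]
The $A_{N,a}$ are polynomials in $w$, and
\begin{equation}\label{eqn:sum}
C_{N,n}=\sum_{a=0}^NA_{N,a}\binom{a+1-w}{n}.
\end{equation}
For $n\geq a+2$ and $|w|<1$, the reflection formula gives
\begin{equation}\label{eqn:gamma}
\binom{a+1-w}{n}=(-1)^{n-a-1}\,\frac{\sin\pi w}{\pi}\cdot\frac{\Gamma(a+2-w)\,\Gamma(n-a-1+w)}{n!}.
\end{equation}
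The last factor is a beta integral. So for $n\geq N+2$,
\begin{equation}\label{eqn:beta}
C_{N,n}=(-1)^{n-1}\,\frac{\sin\pi w}{\pi}\int_0^\infty A_N(-\xi)\,\frac{\xi^{1-w}}{(1+\xi)^{n+1}}\,d\xi.
\end{equation}

To locate the singularities of $H$, put
\[m_\ell(r)=\sum_{j\mid\ell,\ j>1}|\mu(j)|\,j\,r^{\ell-\ell/j}.\]
For $\ell\geq2$, we have $|y_\ell-1|\leq m_\ell(r)$ whenever $|\hbar|\leq r$ and $|\hbar P|\leq r$.

\begin{lem}\label{lem:zerofree}
We have $m_\ell(0.65)<1$ for $\ell\notin\{2,3,6\}$, and $m_\ell(0.55)<1$ for $\ell\geq3$. Moreover $\sum_\ell m_\ell(0.65)<\infty$. The polynomial $1-2\hbar^3-3\hbar^4$ has a simple root $\rho\in(0.63,0.64)$, and it has no other root with $|\hbar|\leq0.7$.
\end{lem}

\begin{proof}
We have $m_\ell(r)\leq2r^{\ell/2}+\ell(1+\log\ell)r^{2\ell/3}$. At $r=0.65$, this bound is summable, and it is less than $0.9$ for $\ell\geq15$. For $\ell=4,5,7,8,\dots,14$, the value $m_\ell(0.65)$ is at most
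\[0.85,\ \ 0.90,\ \ 0.53,\ \ 0.36,\ \ 0.23,\ \ 0.60,\ \ 0.15,\ \ 0.33,\ \ 0.08,\ \ 0.20,\]
respectively. Both $m_3(0.55)$ and $m_6(0.55)$ are less than $0.91$.

Finally, $3\hbar^4+2\hbar^3-1=(\hbar+1)(3\hbar^3-\hbar^2+\hbar-1)$. The cubic is increasing on the real line and changes sign between $0.63$ and $0.64$. Its two nonreal roots have modulus $(3\rho)^{-1/2}>0.7$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nonvanishing}]
Suppose that both coefficients vanish along an infinite sequence of distinct pairs $(N,n)$. We pass to subsequences freely. Write $s=\nu_2(w)=(w^2-w)/2$.

\medskip
\emph{Step 1: $N$ is constant.} Here $n\to\infty$. The polynomial $A_{N,N}=2^N\binom{s+N-1}{N}$ vanishes to order at most one at $w=0$. Let $a$ be minimal such that $A_{N,a}$ vanishes to some order $j\leq9$.

By \eqref{eqn:gamma}, the terms of \eqref{eqn:sum} with smaller index are divisible by $w^{11}$. Moreover
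\[\frac{\Gamma(n-a-1+w)}{n!}=n^{w-a-2}\big(1+O(1/n)\big),\]
uniformly for $|w|\leq1/2$. The term with index $a$ therefore contributes $(c+o(1))(-1)^nn^{-a-2}(\log n)^{9-j}$ to $[w^{10}]C_{N,n}$, with $c\neq0$. The later terms contribute $O(n^{-a-3}(\log n)^9)$. This is a contradiction.

\medskip
From now on $N\to\infty$. Put $L=\log(N+n)$ and $w=v/L$, with $|v|=1$. All estimates below are uniform in $v$. It suffices to find nonzero constants $c_{N,n}$ such that $c_{N,n}C_{N,n}(v/L)$ converges uniformly on $|v|=1$ to an entire function $\phi$ whose coefficients of $v^{10}$ and $v^{14}$ are not both zero. Cauchy's formula then gives a contradiction.

We will use two elementary estimates. First, $|\nu_\ell(w)|\leq2|w|$. So a product of factors $y_\ell^{-\nu_\ell(w)}$ equals $1+O(w)$ on any region where Lemma \ref{lem:zerofree} gives $|y_\ell-1|<1$ for each of them.

Second, let $\sigma=O(w)$. For $1\leq j\leq N$, we have
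\[[\zeta^j](1-\zeta)^{-\sigma}=\frac{\sigma}{j}\prod_{i<j}\Big(1+\frac\sigma i\Big)=O\Big(\frac{|w|}{j}\Big).\]
For $j=N$ and $j=N-1$, this coefficient is $\sigma N^{\sigma-1}(1+o(1))$. Suppose that $\varepsilon(\zeta)$ is holomorphic and $O(w)$ on a disc $|\zeta|\leq R$, with $R>1$ fixed. Convolving coefficients gives
\begin{equation}\label{eqn:transfer}
[\zeta^j]\,(1-\zeta)^{-\sigma}\varepsilon(\zeta)=O\Big(\frac{|w|^2}{j+1}+|w|R^{-j}\Big)\qquad(0\leq j\leq N).
\end{equation}

Now set $\zeta=2\hbar P$, so that $y_2=1-\zeta$. By Lemma \ref{lem:zerofree},
\begin{equation}\label{eqn:polydisc}
H=(1-\zeta)^{-s}\big(1-\hbar+\varepsilon(\hbar,\zeta)\big),
\end{equation}
where $\varepsilon$ is holomorphic and $O(w)$ for $|\hbar|\leq0.55$ and $|\zeta|\leq1.1$.

\medskip
\emph{Step 2: $n\leq N+1$.} We have $A_{N,a}=2^a[\hbar^{N-a}\zeta^a]H$. By Cauchy's estimate in $\hbar$ and \eqref{eqn:transfer}, the contribution of $\varepsilon$ to $A_{N,a}$ is
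\[O\Big(2^N(1.1)^{a-N}\Big(\frac{|w|^2}{a+1}+|w|(1.1)^{-a}\Big)\Big).\]
The sum of these bounds over $a$ is $o(|w|2^N/N)$. The term $1-\hbar$ contributes only for $a=N$ and $a=N-1$.

All of the binomial coefficients in \eqref{eqn:sum} are $O\big(\binom{N+1}{n}\big)$. The last one is
\[\binom{N+1-w}{n}=\binom{N+1}{n}\prod_{j=N+2-n}^{N+1}\Big(1-\frac wj\Big),\]
and the previous one is $\frac{N+1-n}{N+1}+o(1)$ times this. Since $w^2\log N\to0$, we obtain
\[C_{N,n}=-\frac{2^{N-1}}{N}\binom{N+1}{n}\Big(1-\frac{N+1-n}{2(N+1)}\Big)\,w\,e^{-wL'}\,(1+o(1)),\]
where
\[L'=\frac{\log N}{2}+\sum_{j=N+2-n}^{N+1}\frac1j.\]
Along a subsequence, $L'/L\to m\in[1/2,3/2]$. We may take $\phi(v)=ve^{-mv}$, whose coefficient of $v^{10}$ is nonzero.

\medskip
\emph{Step 3: $n\geq N+2$.} We split the integral in \eqref{eqn:beta} into three ranges. Let $\rho(\xi)$ be the positive root of $y_6$ at $P=-\xi$, that is, of $1-2\hbar^3-3\hbar^4-6\xi\hbar^5$. For $\xi>0$ and $r=\rho/(1+\xi/2)$, we have
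\begin{equation}\label{eqn:rho}
2r^3+3r^4+6\xi r^5\leq\frac{1+6\rho^5\xi}{(1+\xi/2)^3}<1.
\end{equation}
Thus $\rho/(1+\xi/2)\leq\rho(\xi)\leq\rho$.

Choose $\xi_0\in(0,1)$ so small that the following hold for $0\leq\xi\leq\xi_0$ on the disc $|\hbar|\leq0.65$: the factors $y_2$ and $y_3$ do not vanish, and the only zero of $y_6$ is a simple one at $\rho(\xi)$.

\smallskip
\emph{The range $0\leq\xi\leq\xi_0$.} On this disc,
\[H=(1-\hbar/\rho(\xi))^{-\nu_6(w)}\big(1-\hbar+O(w)\big),\qquad\nu_6(w)=w/6+O(w^2).\]
By \eqref{eqn:transfer}, uniformly in $\xi$,
\[A_N(-\xi)=\frac{w}{6N}\,N^{w/6}\,\rho(\xi)^{-N}\big(1-\rho(\xi)\big)(1+o(1)).\]
Put
\[I=\int_0^{\xi_0}\big(1-\rho(\xi)\big)\rho(\xi)^{-N}\frac{\xi\,d\xi}{(1+\xi)^{n+1}}.\]
Since $N\leq n$, the quantity $\rho^N\rho(\xi)^{-N}(1+\xi)^{-n}$ lies between $e^{-n\xi}$ and $e^{-n\xi/4}$. Hence $I\asymp\rho^{-N}n^{-2}$. The same bounds show that the average of $|(n\xi)^{-w}-1|$ against the integrand tends to zero. This range therefore contributes
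\begin{equation}\label{eqn:small}
\frac{I}{6N}\,w\,N^{w/6}n^w\,(1+o(1)).
\end{equation}

\smallskip
\emph{The range $\xi_0\leq\xi\leq1$.} On the disc $|\hbar|\leq\rho/(1+\xi/2)$, we have $|y_2-1|\leq4\rho/3<1$ and $|y_3-1|\leq4\rho^2/3<1$. By \eqref{eqn:rho}, the quantity $|y_6-1|$ is also bounded by a constant less than $1$. So $H=1-\hbar+O(w)$ there, and
\[A_N(-\xi)=O\big(|w|\rho^{-N}(1+\xi/2)^N\big).\]
This range contributes $O(|w|\rho^{-N}\theta^n)$, where $\theta=(1+\xi_0/2)/(1+\xi_0)<1$. That is negligible compared with \eqref{eqn:small}.

\smallskip
\emph{The range $\xi\geq1$.} Substitute $\hbar=-\zeta/(2\xi)$ in \eqref{eqn:polydisc}. By \eqref{eqn:transfer}, uniformly in $\xi$,
\[A_N(-\xi)=-\frac{w}{2N}\,N^{-w/2}\,(-2\xi)^N\Big(1+\frac1{2\xi}\Big)(1+o(1)).\]
If $n>3N/2$, the inequality $2\xi\leq(1+\xi)^{4/3}$ shows that this range contributes $O(|w|2^{-n/9})$, which is again negligible.

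Suppose that $n\leq3N/2$, and put
\[I'=\int_1^\infty\Big(1+\frac1{2\xi}\Big)\frac{\xi^{N+1}\,d\xi}{(1+\xi)^{n+1}}.\]
After normalization, the measure $\xi^{N+1}(1+\xi)^{-n-1}d\xi$ on $(0,\infty)$ is the law of a ratio of independent gamma variables with shapes $N+2$ and $n-N-1$. Under this law, the probability that $\xi\geq1$ tends to one. The variable $U=\xi(n-N)/N$ has bounded moments of orders $\pm1/2$, and $|U^{-w}-1|=O(|w|(U^{1/2}+U^{-1/2}))$. This range therefore contributes
\begin{equation}\label{eqn:large}
\frac{(-2)^{N-1}I'}{N}\,w\,N^{-w/2}\Big(\frac{n-N}{N}\Big)^{w}(1+o(1)),
\end{equation}
and
\[I'\asymp\frac{1}{n\binom{n-1}{N+1}}.\]

\medskip
\emph{Step 4: comparison.} Substitute \eqref{eqn:small} and \eqref{eqn:large} into \eqref{eqn:beta}. We get
\[C_{N,n}=w^2\left(\alpha\,N^{-w/2}\Big(\frac{n-N}{N}\Big)^w+\beta\,N^{w/6}n^w+o\big(|\alpha|+|\beta|\big)\right).\]
Here $\alpha$ and $\beta$ are real numbers independent of $v$, with $|\beta|=I/(6N)\neq0$. We have $|\alpha|=2^{N-1}I'/N$ if $n\leq3N/2$, and $\alpha=0$ otherwise. After passing to a subsequence, we are in one of three cases.

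If $n>3N/2$ throughout, we may take $\phi(v)=v^2e^{mv}$, with $m\in[1,7/6]$.

If $n-N=o(N)$, then $I'=e^{-o(N)}$. Since $2\rho>1$, it follows that $\beta/\alpha\to0$. We may take $\phi(v)=v^2e^{-mv}$, with $m\in[1/2,3/2]$. In both of these cases, the coefficient of $v^{10}$ is nonzero.

In the remaining case, $(n-N)/N$ tends to a limit in $(0,1/2]$. Normalizing by $|\alpha|+|\beta|$, we get
\[\phi(v)=v^2\big(\alpha_0e^{-v/2}+\beta_0e^{7v/6}\big),\qquad|\alpha_0|+|\beta_0|=1.\]
If the coefficients of $v^{10}$ and $v^{14}$ both vanished, we would have
\[\alpha_0(1/2)^8+\beta_0(7/6)^8=\alpha_0(1/2)^{12}+\beta_0(7/6)^{12}=0.\]
This forces $\alpha_0=\beta_0=0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite} and Corollary \ref{cor:class}]
Suppose that $\Pic_{g,n}$ has polynomial point count. By Katz's theorem \cite{Katz}, applied to the coarse moduli space, its Hodge--Deligne polynomial involves only the types $(p,p)$. Hence
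\[\chi_{11,0}(\Pic_{g,n})=\chi_{15,0}(\Pic_{g,n})=0.\]
By \eqref{eqn:numerical} and Proposition \ref{prop:nonvanishing}, this happens for only finitely many $(g,n)$. The statement for $3g+2n\leq24$ follows from Theorem \ref{thm:tate} and Proposition \ref{prop:table}. The corollary is the case $n=0$.
\end{proof}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c rrrrr}
\toprule
 & \multicolumn{5}{c}{$2g+n$}\\
$g$ & $12$ & $13$ & $14$ & $15$ & $16$\\
\midrule
$1$ & $-1$ & & & & \\
$2$ & $-1$ & $18$ & & & \\
$3$ & $-1$ & $8$ & & & \\
$4$ & $-1$ & $1$ & $-13$ & & \\
$5$ & $-1$ & $-2$ & $-4$ & & \\
$6$ & $-1$ & $-1$ & $-1$ & $-9$ & \\
$7$ & & & $-1$ & $-4$ & \\
$8$ & & & & & $1$\\
\bottomrule
\end{tabular}
\medskip
\caption{$\chi_{11,0}(\Pic_{g,n})$ for $2g+n\geq12$ and $3g+2n\leq24$}
\label{table}
\end{table}

\end{document}
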